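\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Min}{\ensuremath{\mathsf{Min}}}
\newcommand{\Max}{\ensuremath{\mathsf{Max}}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\IND}{\ensuremath{\mathsf{IND}}}
\newcommand{\Ex}{\mathsf E}
\newcommand{\All}{\mathsf A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Approximability of Two-Clock Weighted Timed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

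\begin{abstract}
The value of a weighted timed game (WTG) is the least cost at which a controller can force a real-time system into a target. It is computable with one clock, whereas comparing it with a threshold is undecidable with two. We determine whether it can be approximated with two clocks. If weights are non-negative it can, to any precision, with no assumption on cycles or on the duration of plays. If weights are arbitrary, no algorithm can tell value $0$ from value $1$. We also find the exact degree of unsolvability of the value problem for WTGs. It is complete for inductive definitions over second-order arithmetic, and so lies outside the analytical hierarchy. This holds already with two clocks and urgent locations, or with three clocks and no urgent location.
\end{abstract}

\maketitle

\section{Introduction}

A controller for a real-time system has to choose both its actions and their dates, whatever its environment does. Its synthesis is commonly described as a two-player game on a timed automaton~\cite{AD94,AM99}. When the controller only has to reach a target, a finite partition of the clock valuations into regions is enough to solve the game.

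Weighted timed games (WTGs)~\cite{ABM04,BCFL04} also account for the resources spent on the way. Each transition has a weight, and each location has a weight per time unit. The controller, \Min, wants to reach the target with a small total weight, and the environment, \Max, wants the opposite. The best weight that \Min{} can guarantee is the \emph{value} of the game.

Exact questions about these games are undecidable. This is the case for the existence of a strategy meeting a given bound~\cite{BBR05,BBM06} and for the comparison of the value with a threshold~\cite{BJM15}. The role of the number of clocks is now understood. One-clock games are decidable, by Bouyer, Larsen, Markey and Rasmussen~\cite{BLMR06} for non-negative weights and by Monmege, Parreaux and Reynier~\cite{MPR25} for arbitrary weights. Two-clock games are undecidable, even with non-negative weights~\cite{GOVW}.

For synthesis, an approximation of the value is usually sufficient. Approximation algorithms are known for almost-divergent games~\cite{BJM15,BMR23}, in which the weight of a cycle is either zero or bounded away from zero, and for time-bounded games~\cite{VO26}. On the other hand, Guilmant and Ouaknine~\cite{GO24} showed that approximation is impossible in general, using weights of both signs and more than two clocks. To our knowledge, the two-clock case was open for non-negative as well as for arbitrary weights.

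We settle both questions. The value of every two-clock WTG with non-negative weights can be approximated, and this fails for arbitrary weights. We then show how far the failure goes. In the model of~\cite{MPR25}, which has urgent locations, a second clock makes it as hard to tell value $0$ from value $1$ as to solve WTGs exactly with any number of clocks. Both problems are complete for inductive definitions over second-order arithmetic. As consequences, value functions need not be Borel, and \Min{} need not have any Borel strategy that is close to optimal.

The known approximation algorithms control the number of costly cycles in a play, or its duration. Neither is available here, since \Min{} may take a great many cycles of tiny weight, each lasting a full time unit. Our algorithm instead searches for a piecewise affine certificate of a lower bound. The proof that such certificates exist has three ingredients.
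\begin{itemize}
\item After a reset, a valuation has one real parameter. The value is locally Lipschitz in this parameter, so almost every level is crossed at finitely many points, with a non-zero slope (Section~\ref{sec:reg}).
\item Near such a level we replace the value by its tangents. The resulting error in the fixpoint inequality is piecewise affine and of smaller order than the distance to the level. It therefore vanishes near the level (Section~\ref{sec:cert}).
\item Vitali's covering theorem selects finitely many of these local certificates, which add up to a global one (Section~\ref{sec:main}).
\end{itemize}

The negative results occupy Sections~\ref{sec:check} to~\ref{sec:complete}. They use several earlier ideas. Checking a linear relation between clocks by means of weights goes back to~\cite{BBR05,BBM06}, and repeating a cycle to amplify a small gain appears in~\cite{BMR23,GO24}. Section~\ref{sec:check} adapts the counter encoding and the zero tests of~\cite{GOVW}, with the roles of the players exchanged. The further step needed for completeness is to quantify over sets of integers while storing a single real. For this we add reals with restricted digits, a device reminiscent of the proof by Erd\H{o}s and Stone~\cite{ES70} that a sum of Borel sets need not be Borel. The link between open games and inductive definitions is classical~\cite{Mos74}. Transfinite fixpoint iterations were studied by Platzer~\cite{Pla15} for the much richer model of hybrid games.

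\section{Weighted timed games}

\subsection{Definitions}

\begin{defi}
A \emph{weighted timed game} $\G$ consists of:
\begin{itemize}
\item a finite set of clocks and a bound $M\in\N$;
\item a finite set $Q$ of locations, partitioned into locations of \Min, locations of \Max{} and targets, some non-target locations being declared \emph{urgent};
\item a \emph{rate} $\wt(q)\in\Z$ for each location $q$;
\item finitely many transitions $(q,g,R,w,q')$, where $q$ is not a target, the guard $g$ is a conjunction of comparisons of clocks with natural numbers, $R$ is a set of clocks to reset, and $w\in\Z$.
\end{itemize}
It has \emph{non-negative weights} if all rates and all transition weights are non-negative.
\end{defi}

A \emph{configuration} is a pair $s=(q,\nu)$, where the valuation $\nu$ maps clocks to $[0,M]$. The owner of $q$ chooses a delay $t\ge0$, which must be $0$ if $q$ is urgent, and a transition $(q,g,R,w,q')$ such that $\nu+t$ satisfies $g$ and is bounded by $M$. This gives an \emph{edge} $s\xrightarrow{c}(q',(\nu+t)[R:=0])$ of weight $c=t\,\wt(q)+w$. A non-target configuration with no edge is \emph{blocked}. A \emph{play} is a sequence of consecutive edges. The \emph{payoff} of a maximal play is the sum of its weights if it ends in a target, and $+\infty$ otherwise.

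A strategy of a player chooses an edge after each finite play ending in a non-blocked configuration of that player. For a strategy $\sigma$ of \Min, let $\Val^\sigma(s)$ be the supremum of the payoffs of the maximal plays from $s$ that conform to $\sigma$. Set $\Val(s)=\inf_\sigma\Val^\sigma(s)$. A game comes with an initial configuration $s_0$ in which all clocks are $0$, and its \emph{value} is $\Val(s_0)$. Given an integer $e$, the \emph{value problem} asks whether $\Val(s_0)\le e$. The \emph{existence problem} asks whether $\Val^\sigma(s_0)\le e$ for some $\sigma$.

Two configurations are in the same \emph{region} if they agree on the location, on the integer parts of the clocks, on which clocks are integers, and on the order of the fractional parts. A function is \emph{piecewise affine} if its domain is a finite union of sets defined by linear inequalities, strict or not, on each of which the function is affine or constantly $+\infty$. Coefficients may be arbitrary reals, and continuity is not required.

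\subsection{Fixpoint characterisation of the value}

For a map $Y$ from configurations to $\R\cup\{\pm\infty\}$, let
\[
\F(Y)(s)=\begin{cases}
0&\text{if $s$ is a target,}\\
+\infty&\text{if $s$ is blocked,}\\
\inf_{s\xrightarrow{c}s'}\,(c+Y(s'))&\text{otherwise, if $s$ belongs to \Min,}\\
\sup_{s\xrightarrow{c}s'}\,(c+Y(s'))&\text{otherwise, if $s$ belongs to \Max.}
\end{cases}
\]
Let $\Win$ be the set of pairs $(s,e)$, with $e\in\R$, such that $\Val^\sigma(s)\le e$ for some $\sigma$. The greatest fixpoint characterisation below is proved for one clock in~\cite{MPR25}. We need it in general.

\begin{lem}\label{lem:fix}
$\Win$ is the least set that contains $(s,e)$ whenever one of the following holds:
\begin{enumerate}
\item $s$ is a target and $e\ge0$;
\item $s$ belongs to \Min{} and the set contains $(s',e-c)$ for some edge $s\xrightarrow{c}s'$;
\item $s$ belongs to \Max, is not blocked, and the set contains $(s',e-c)$ for all edges $s\xrightarrow{c}s'$.
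\end{enumerate}
Moreover $\Val=\F(\Val)$, and $Y\le\F(Y)$ implies $Y\le\Val$.
\end{lem}
\begin{proof}
By combining strategies, we see that $\Win$ is closed under the three rules. From a pair outside the least closed set, \Max{} can keep the pair formed by the configuration and the remaining budget outside that set. The payoff then exceeds $e$. This proves the first claim. In particular, every pair in $\Win$ is justified by one of the rules. Since $\Win$ is upward closed in $e$ and $\Val(s)=\inf\{e\mid(s,e)\in\Win\}$, we get $\Val=\F(\Val)$. Finally, if $Y\le\F(Y)$, then $\{(s,e)\mid Y(s)\le e\}$ is closed under the rules, so it contains $\Win$.
\end{proof}

The proof uses nothing about clocks. It applies to any game graph, also when a final weight in $\R\cup\{+\infty\}$ is added at the end of a play.

\emph{Value iteration} starts from the map $V_0$ equal to $0$ on targets and to $+\infty$ elsewhere, and sets $V_{i+1}=\F(V_i)$. Thus $V_i$ is the value when the target must be reached within $i$ steps, and $V_i\ge V_{i+1}\ge\Val$. By elimination of linear quantifiers, each $V_i$ is piecewise affine with rational coefficients and can be computed.

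\subsection{Inductive definitions}

Second-order arithmetic is the logic of $(\N,0,1,+,\times)$ with quantifiers over numbers and over sets of numbers. An \emph{inductive system} is a finite list of equations $P_i(\bar S_i)\Leftarrow\varphi_i$. Here $\varphi_i$ is a formula of this logic whose free variables are among the parameters $\bar S_i$, and in which the predicates $P_j$ may occur positively. The predicate $P_0$ has no parameter. By monotonicity, every system has a least solution. Let \IND{} be the set of systems whose least solution makes $P_0$ true. It is complete among the sets of integers that are inductive, without parameters, over second-order arithmetic~\cite{Mos74}.

A sentence $\varphi$ is true exactly when the system $P_0\Leftarrow\varphi$ is in \IND. Hence every set in the analytical hierarchy $\bigcup_n\Sigma^1_n$ reduces to \IND. Since this hierarchy is strict, \IND{} does not belong to it.

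\subsection{Contribution}

\begin{thm}\label{thm:approx}
There is an algorithm which, given a two-clock WTG with non-negative weights and a rational $\eps>0$, decides whether the value is finite and, if so, computes it within $\eps$. Urgent locations are allowed.
\end{thm}

\begin{thm}\label{thm:inapprox}
Given a two-clock WTG without urgent locations whose value is promised to be $0$ or $1$, it is undecidable which is the case.
\end{thm}

\begin{thm}\label{thm:ind}
The value problem and the existence problem for WTGs are many-one equivalent to \IND. Moreover:
\begin{enumerate}
\item both are \IND-hard for games of value $0$ or $1$ that have two clocks, or that have three clocks and no urgent location;
\item the existence problem is \IND-hard for games with three clocks, no urgent location and non-negative weights, in which all cycles have weight $0$.
\end{enumerate}
\end{thm}

\section{Regularity of the value}\label{sec:reg}

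Until the end of Section~\ref{sec:main}, $\G$ has two clocks and non-negative weights. We assume that every transition into a target resets both clocks, which does not affect the value.

The points of $\Z$ and of $\Z-\nu(x)$, for all clocks $x$, cut $[0,1]$ into intervals. Let $\gamma(\nu)$ be the vector of their lengths, from left to right. Its entries are positive and have sum $1$, and their number depends only on the region.

\begin{lem}\label{lem:time}
Let $(q,\nu)$ and $(q,\nu')$ be in the same region, with $\gamma(\nu')\le\kappa\,\gamma(\nu)$ in each coordinate. Then $U(q,\nu')\le\kappa\,U(q,\nu)$ for $U=\Val$ and for every $U=V_i$.
\end{lem}
\begin{proof}
There is an increasing bijection $h$ of $\R$, affine between consecutive cutting points, such that $h(0)=0$, $h(t+1)=h(t)+1$ for all $t$, and $h(-\nu(x))=-\nu'(x)$ for all clocks $x$. Its slopes are at most $\kappa$, and $\kappa\ge1$.

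Apply $h$ to the dates of all transitions of a play from $(q,\nu)$. At date $t$, a clock $x$ equals $t-t_x$, where $t_x$ is the date of its last reset, initially $-\nu(x)$. The numbers $t-t_x$ and $h(t)-h(t_x)$ compare in the same way with every integer, and zero delays are preserved. We thus obtain a bijection onto the plays from $(q,\nu')$ that respects prefixes and transitions, and so transports strategies. Since weights are non-negative, it multiplies payoffs by at most $\kappa$.
\end{proof}

Fixing $\nu$ and taking for $\kappa$ the inverse of the least entry of $\gamma(\nu)$, we see that each of these functions is either bounded or constantly $+\infty$ on each region.

\begin{lem}\label{lem:conv}
The sequence $(V_i)$ converges to $\Val$.
\end{lem}
\begin{proof}
Let $V=\inf_iV_i\ge\Val$. As in~\cite{MPR25}, the point is to prove uniform convergence on each region where $V$ is finite. If it fails, there are $\eps>0$ and configurations $s_i=(q,\nu_i)$ in such a region with $V_i(s_i)\ge V(s_i)+\eps$ for all $i\ge1$. Restrict to a subsequence along which $\gamma(\nu_i)$ converges and $V(s_i)$ tends to a real $a$.

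Let $\kappa>1$. For every large $j$, we have $\gamma(\nu_i)\le\kappa\gamma(\nu_j)$ for all sufficiently large $i$. This holds in the coordinates with a positive limit, and also in those with limit $0$. Lemma~\ref{lem:time} gives $V(s_i)+\eps\le\kappa V_i(s_j)$. Letting $i$ and then $j$ tend to infinity yields $a+\eps\le\kappa a$, which is false for $\kappa$ close to $1$.

Hence for each $\eps>0$ some $i$ satisfies $V_i\le V+\eps$ everywhere. Then $V\le\F(V_i)\le\F(V)+\eps$. So $V\le\F(V)$, and $V\le\Val$ by Lemma~\ref{lem:fix}.
\end{proof}

Call a configuration \emph{axial} if one of its clocks is $0$. Let $\Omega$ be the set of axial configurations of finite value, and $Z$ the restriction of $\Val$ to $\Omega$. The function $Z$ is bounded. The set $\Omega$ is a finite union of regions, each of which is a point or an open segment. We parametrise a segment by the fractional part $d\in(0,1)$ of its non-zero clock. On a segment, Lemma~\ref{lem:time} reads
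\[
Z(d')\le\max\Big(\frac{d'}{d},\frac{1-d'}{1-d}\Big)\,Z(d).
\]
Thus $Z$ is locally Lipschitz. Also $Z(d)/(1-d)$ is non-decreasing and $Z(d)/d$ is non-increasing, so $Z$ has limits at both ends of the segment.

\begin{defi}
A real $v>0$ is a \emph{regular level} if it differs from these limits and from the values of $Z$ on point regions, and if $Z$ has a non-zero derivative at every point of a segment where $Z=v$.
\end{defi}

\begin{lem}\label{lem:sard}
Almost every $v>0$ is regular. If $v$ is regular, then $Z^{-1}(v)$ is finite, and $|Z-v|$ has a positive lower bound outside any neighbourhood of $Z^{-1}(v)$.
\end{lem}
\begin{proof}
A locally Lipschitz function of one variable is differentiable almost everywhere and maps null sets to null sets. The image of the set where its derivative vanishes is null as well, by the one-dimensional form of Sard's lemma. This proves the first claim. For the others, extend $Z$ continuously to the closure of each segment. There the solutions of $Z=v$ form a compact set of isolated interior points, and both claims follow by compactness.
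\end{proof}

\section{How \Max{} can certify a level}\label{sec:cert}

A \emph{certificate} is a piecewise affine map $Y$ on configurations with $Y\le\F(Y)$. By Lemma~\ref{lem:fix}, it is a lower bound on $\Val$.

\begin{exa}
Iterating $\F$ from the constant $0$ produces certificates, but they need not approach the value. Take a location of \Min{} with rate $0$, a loop of weight $0$, and a transition of weight $1$ to the target. Its value is $1$, and all these iterates are $0$.
\end{exa}

We will build certificates from the unknown function $Z$ itself, since only their existence matters to the algorithm.

\subsection{Playing until the next reset}

Let $X\colon\Omega\to\R$ be bounded, and extend it by $+\infty$ to the other axial configurations. Consider the game that is played like $\G$ but stops just after the first transition with a reset, the final weight being given by $X$. Let $\Phi(X)$ be its value function, set to $0$ on targets. By Lemma~\ref{lem:fix}, it is the greatest fixpoint of the operator $\F_X$ obtained from $\F$ by using $X(s')$ in place of $Y(s')$ on the edges with a reset.

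Since $\Val$ is a fixpoint of $\F_Z$, we have $\Phi(Z)\ge\Val$. The operator $\Phi$ is monotone. For $a\in\R$ it satisfies, on non-target configurations,
\begin{equation}\label{eq:phi}
\Phi(X+a)=\Phi(X)+a,\qquad \Phi(\min(X,a))\ge\min(\Phi(X),a).
\end{equation}
The inequality holds because a play has a weight $c\ge0$, so that $c+\min(X,a)\ge\min(c+X,a)$.

To show that $\Phi$ preserves piecewise affine maps, we use a result on \emph{simple games}. These have one clock ranging over $[0,1]$, no guard, no reset, no urgent location, and non-negative real weights.

\begin{thm}[{\cite{HIM13}, see also \cite[Section~2]{FIS20}}]\label{thm:him}
For every $n$ there is a bound $N(n)$ with the following property. In a simple game with $n$ locations, $[0,1]$ can be split into at most $N(n)$ intervals so that \Min{} has an optimal strategy which, in each location and each interval, either takes a fixed transition at once or waits until the interval is left.
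\end{thm}

From a configuration of finite value, a play conforming to this strategy cannot leave the same location twice within one interval. Otherwise \Max{} could repeat the cycle forever without waiting. Hence value iteration on a simple game is stationary after $nN(n)$ steps, whatever the weights are.

\begin{lem}\label{lem:pa}
If $X\colon\Omega\to\R$ is piecewise affine, then so is $\Phi(X)$.
\end{lem}
\begin{proof}
Let $U_i=\F_X^i(+\infty)$. These maps are piecewise affine by elimination of linear quantifiers. It suffices to show that the sequence is stationary, since its limit is then the greatest fixpoint.

The operator $\F_X$ acts separately on each line of valuations $t\mapsto\nu+t$. Such a line splits into points and open intervals on which every guard is constant and every final weight is affine in $t$ or infinite. The number of these pieces is bounded independently of the line. We treat them from the last to the first, and show that each one needs a number $k$ of further iterations that depends only on $\G$.

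Consider a piece $J$, and suppose that the $U_i$ are stationary on all later pieces for $i\ge i_0$. In a non-urgent location $q$ at date $t\in J$, the optimum over the moves that wait beyond $J$, if there are any, has the form $a-t\,\wt(q)$ with $a\in\R\cup\{+\infty\}$. We regard it as one more exit with a final weight. From $i_0$ on, the iterates on $J$ thus evolve under the operator $\F_J$ of a game without guards or resets, whose exits have affine or infinite final weights. Before $i_0$, they satisfy $U_{i+1}\ge\F_J(U_i)$ on $J$, so they always lie above every fixpoint of $\F_J$. If $\F_J^k(+\infty)$ is a fixpoint, they are therefore equal to it for $i\ge i_0+k$.

To find $k$, we turn this game into a simple game of bounded size.
\begin{itemize}
\item The finite iterates of $\F_J$ extend continuously to the closure of $J$, where they are the iterates of the game played on that closure. We rescale the closure to $[0,1]$. If $J$ is a point, we regard it as the date $1$, with constant final weights.
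\item We add a large constant $K$ to all rates and $K(2-t)$ to all final weights. This adds $K(2-t)$ to all iterates. Each finite final weight now has the form $c+r(1-t)$ with $c,r\ge0$. We replace it by a location of \Max{} of rate $r$ with one transition, of weight $c$, to the target. This delays the iteration by one step. Infinite exits and blocked locations become locations with only a loop.
\item If $R$ is the largest rate, all finite iterates are continuous with slopes in $[-R,0]$. They are therefore unchanged if we make the urgent locations non-urgent, with rate $R$ for \Min{} and rate $0$ for \Max.
\end{itemize}
The consequence of Theorem~\ref{thm:him} noted above now provides $k$.
\end{proof}

\begin{lem}\label{lem:extend}
If $X\colon\Omega\to\R$ is piecewise affine and $X\le\Phi(X)$ on $\Omega$, then $\Phi(X)$ is a certificate.
\end{lem}
\begin{proof}
Let $Y=\Phi(X)$. On an axial configuration outside $\Omega$ we have $\Phi(Z)=+\infty$, and hence $Y=+\infty$ because $X-Z$ is bounded on $\Omega$. So $X\le Y$ on all axial configurations, and $Y=\F_X(Y)\le\F(Y)$. Lemma~\ref{lem:pa} concludes.
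\end{proof}

\subsection{Replacing the value by its tangents}

Fix $\eps\in(0,1)$ and let $\theta=1/(1+\eps)$. The next lemma is the central step of the proof.

\begin{lem}\label{lem:level}
For every regular level $v$, there are a piecewise affine map $\ell\colon\Omega\to\R$ and a real $h(v)>0$ such that:
\begin{enumerate}
\item $|\ell-(Z-v)|\le\eps\,|Z-v|$ on $\Omega$;
\item $\Phi(\theta\ell)(s)\ge\theta\min(\ell(s),h(v))$ for all $s\in\Omega$ with $Z(s)>v$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z=Z-v$. Around each of the finitely many zeros of $z$, let $\ell$ be the tangent of $z$, on an interval small enough for (1) to hold. Elsewhere $|z|$ has a positive lower bound, and $z$ is uniformly continuous on each segment. So we can choose $\ell$ piecewise constant there and still satisfy (1). By Lemma~\ref{lem:sard} and the choice of tangents,
\begin{equation}\label{eq:tangent}
\ell(s)/z(s)\to1\quad\text{uniformly as $z(s)\to0$, $z(s)\ne0$.}
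\end{equation}

We first prove an approximate form of (2). For $a>0$, let $\mu(a)$ be the largest real in $[0,1]$ such that
\[
\ell(s')\ge\mu(a)\min(z(s'),a)\qquad\text{whenever }z(s')>0 .
\]
By (1), $\mu(a)\ge1-\eps$. Moreover $\mu(a)\to1$ as $a\to0$. Indeed, given $\eta>0$, \eqref{eq:tangent} provides $\rho>0$ with $\ell\ge(1-\eta)z$ wherever $0<z\le\rho$. Wherever $z>\rho$, we have $\ell\ge(1-\eps)\rho$, which is at least $a$ for small $a$. We claim that
\begin{equation}\label{eq:almost}
\Phi(\theta\ell)(s)\ge\theta\,\mu(a)\,a\qquad\text{if }a=z(s)>0 .
\end{equation}
Note that $s$ is not a target, since $v>0$. Fix a strategy of \Min{} and $a'\in(0,a)$. As $\Phi(Z)(s)\ge v+a$, some conforming play has payoff at least $v+a'$ for the final weight $Z$. If this payoff is infinite, it is also infinite for the final weight $\theta\ell$. Otherwise the play has a weight $c\ge0$ and stops in some $s'\in\Omega$ with $c+z(s')\ge a'$. There are two cases.
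\begin{itemize}
\item If $z(s')\le0$, then $\theta\ell(s')\ge\theta(1+\eps)z(s')=z(s')$, so $c+\theta\ell(s')\ge a'$.
\item If $z(s')>0$, then $c+\theta\ell(s')\ge\theta\mu(a)\big(c+\min(z(s'),a)\big)\ge\theta\mu(a)a'$.
\end{itemize}
Letting $a'$ tend to $a$ proves \eqref{eq:almost}.

We now remove the error. Consider the configurations at a small distance $\delta>0$ from a zero of $z$, on the side where $z>0$. By \eqref{eq:tangent} and \eqref{eq:almost}, they satisfy
\[
\theta\ell-\Phi(\theta\ell)\le o(\delta).
\]
By Lemma~\ref{lem:pa}, for small $\delta$ the left-hand side is either $-\infty$ or an affine function $\alpha+\beta\delta$. In the second case, the bound forces $\alpha<0$, or $\alpha=0$ and $\beta\le0$. In all cases the left-hand side is at most $0$ for small $\delta$. By Lemma~\ref{lem:sard}, there is thus $\rho>0$ such that $\Phi(\theta\ell)\ge\theta\ell$ wherever $0<z\le\rho$. Wherever $z>\rho$, \eqref{eq:almost} gives $\Phi(\theta\ell)\ge\theta(1-\eps)\rho$. So (2) holds with $h(v)=(1-\eps)\rho$.
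\end{proof}

\section{Main approximability result}\label{sec:main}

\begin{prop}\label{prop:cert}
If $B=\Val(s_0)$ is finite, then for every $\eps\in(0,1)$ there is a certificate $Y$ with $Y(s_0)\ge\frac{(1-\eps)^2}{1+\eps}\,B$.
\end{prop}
\begin{proof}
If $B=0$, take $Y=0$. Otherwise consider the intervals $[v,v+h/(1-\eps)]\subseteq(0,B)$ with $v$ regular and $0<h\le h(v)$. By Lemma~\ref{lem:sard}, almost every point of $(0,B)$ lies in arbitrarily short intervals of this family. Vitali's covering theorem gives finitely many disjoint ones, $I_1<\dots<I_m$, of total length at least $(1-\eps)B$. Let $v_j$ be the left end of $I_j$, let $h_j=(1-\eps)|I_j|$, and let $\ell_j$ be the map of Lemma~\ref{lem:level} for $v_j$. Define, on $\Omega$,
\[
T_j=\min(\max(\ell_j,0),h_j),\qquad X=\theta\sum_{j=1}^mT_j,\qquad H_j=\theta\sum_{i<j}h_i .
\]
The map $X$ is piecewise affine. By Lemma~\ref{lem:level}(1), $T_j(s)=0$ if $Z(s)\le v_j$, and in all cases
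\begin{equation}\label{eq:layer}
0\le h_j-T_j(s)\le(1-\eps)\,\big|I_j\cap[Z(s),+\infty)\big| .
\end{equation}
In particular $X(s_0)=\theta\sum_jh_j\ge\theta(1-\eps)^2B$.

We claim that, for every $j$,
\begin{equation}\label{eq:minor}
X\ge H_j+\theta\min(\ell_j,h_j)\quad\text{on }\Omega .
\end{equation}
If $Z(s)\ge v_j$, then $T_i(s)=h_i$ for $i<j$, and the inequality follows. If $Z(s)<v_j$, then \eqref{eq:layer} and the disjointness of the intervals give
\[
\sum_{i<j}\big(h_i-T_i(s)\big)\le(1-\eps)\big(v_j-Z(s)\big)\le-\ell_j(s),
\]
so that $X(s)\ge H_j+\theta\ell_j(s)$.

We can now check that $X(s)\le\Phi(X)(s)$ for $s\in\Omega$. This is clear if $X(s)=0$, since $X$ and the weights are non-negative. Otherwise let $j$ be the largest index with $Z(s)>v_j$. Then $s$ is not a target, and \eqref{eq:minor} is an equality at $s$. By \eqref{eq:minor}, \eqref{eq:phi} and Lemma~\ref{lem:level}(2),
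\[
\Phi(X)(s)\ge H_j+\min\big(\Phi(\theta\ell_j)(s),\theta h_j\big)\ge H_j+\theta\min(\ell_j(s),h_j)=X(s).
\]
By Lemma~\ref{lem:extend}, $Y=\Phi(X)$ is a certificate, and $Y(s_0)\ge X(s_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By Lemma~\ref{lem:conv}, the value is finite exactly when some $V_i(s_0)$ is finite. This is decided by the usual attractor computation on regions. Suppose that it is finite.

Given $n\in\N$ and a rational $e$, consider the statement that some certificate $Y$, described by at most $n$ pieces of at most $n$ inequalities each, satisfies $Y(s_0)\ge e$. Taking the coefficients of $Y$ as variables, this is a first-order sentence over the ordered field of reals, so it is decidable~\cite{Tar51}. (A similar use of this theory is suggested for one clock in the conclusion of~\cite{MPR25}.) Enumerate all triples $(i,n,e)$ until the sentence is true and $V_i(s_0)\le e+\eps$. By Lemma~\ref{lem:conv} and Proposition~\ref{prop:cert}, this eventually happens. By Lemma~\ref{lem:fix}, we then have $e\le\Val(s_0)\le e+\eps$.
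\end{proof}

\section{How \Min{} can check a computation}\label{sec:check}

We now allow negative weights. The games below have clocks $x,y$ and bound $M=2$. Weights that are not mentioned are $0$, and locations with a single possible move belong to \Min.

A \emph{register} $r\in[0,1]$ is stored as the valuation $(x,y)=(r,0)$ or as $(0,r)$. Every module comes in two copies that differ by an exchange of the clocks, and we describe the first. After a delay $t\le1$ the valuation is $(r+t,t)$. Resetting $x$ then stores $t$, and resetting $y$ stores $r+t$ if this is at most $1$.

Let $\alpha,\beta,\gamma$ be integers. From $(r+t,t)$, the \emph{measuring path} for $\alpha t+\beta r+\gamma$ consists of a transition of weight $\alpha+\beta+\gamma$, followed by three locations:
\[
\begin{array}{c|c|c|c}
\text{rate}&\text{outgoing guard}&\text{reset}&\text{time spent}\\\hline
-\alpha&y=1&\text{none}&1-t\\
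-\beta&x=2&x&1-r\\
0&y=2&y&r
\end{array}
\]
Its total weight is $\alpha t+\beta r+\gamma$, and it ends in the valuation $(r,0)$.

To \emph{cap} a game, we add two initial steps, guarded by $x=0$. First \Min{} may go to the target with weight $1$. If \Min{} does not, \Max{} may go to the target with weight $0$, or start the game. A value $v$ becomes $\min(1,\max(0,v))$.

\begin{proof}[Proof of Theorem~\ref{thm:inapprox}]
We reduce the halting problem of deterministic two-counter machines started with empty counters. An instruction halts, increments a counter, or tests a counter and decrements it if it is positive. Counters $(a_2,a_3)$ are encoded by the register $2^{-a_2}3^{-a_3}$. Purely discrete choices are made at valuations $(r,0)$, where the guard $y=0$ forbids waiting.

\emph{Construction.} A \emph{multiplication} by a reduced fraction $m/n\in\{2,3,\frac12,\frac13\}$ has two locations, whose outgoing guards are $y\le1$. The first belongs to \Max{} and has rate $0$. The second belongs to \Min{} and has rate $3$. Let $t$ be the total time spent in both. \Min{} either \emph{accepts}, storing $t$, or \emph{challenges}, taking the measuring path for $\pm(nt-mr)$ with either sign.

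The game is a sequence of rounds, each ending with a reset of both clocks. Before a round, \Min{} may go to the target with weight $1$. This is the only way to reach it. A round sets the register to $1$ and simulates the machine from the start, as follows.
\begin{itemize}
\item A challenge ends the round. So does the halting instruction, with weight $-1$.
\item An increment of $a_p$ is a multiplication by $1/p$.
\item At a test of $a_p$, \Max{} announces ``zero'' or ``positive''. In the second case a multiplication by $p$ follows. Then \Min{} either goes on with the announced branch or starts an \emph{audit}.
\item In an audit, \Max{} performs as many multiplications as desired. The allowed factors are $2$ and $3$ after ``positive'', and only the prime other than $p$ after ``zero''. \Max{} may then end the round through a location of rate $-1$ left when $x=1$, for a weight $r-1$.
\end{itemize}
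The \emph{ideal register} $\hat r$ is the product of the factors accepted so far in the round.

\emph{If the machine does not halt, the value is at least $1$.} \Max{} announces the truth, waits $\frac mn\hat r$ in each multiplication, and ends an audit after bringing $\hat r$ to $1$. The register is then $\hat r+h$, where $h$ is the delay of \Min{} in the last accepted multiplication of the round, or $0$ if there is none. A challenge after a delay $h'$ of \Min{} has weight $\pm(nh'-mh)\ge-3(h+h')$, and these two delays have already cost $3(h+h')$. At the end of an audit $r=1$, since $\hat r\le r\le1$. So every completed round has a non-negative weight, and the payoff is at least $1$.

\emph{If the machine halts in $T$ steps, the value is at most $0$.} Let $L=4T+1$ and $\tau=3^{-L}6^{-T}$. In a multiplication, \Min{} never waits, and challenges with the favourable sign exactly when $|nt-mr|>\tau$. \Min{} starts an audit at the first false announcement. An accepted multiplication turns the error $e=|r-\hat r|$ into at most $3e+\tau$. So the error is at most $6^{-T}/2$ during the first $L$ accepted multiplications.

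At most $T$ multiplications precede an audit. Throughout the audit, $\hat r$ is therefore a positive integer multiple of $6^{-T}$. It differs from $1$, because its exponent of $p$ stays negative after a false ``zero'' and stays positive after a false ``positive''. The audit cannot contain $3T+1$ accepted multiplications, since these would give $\hat r\ge2$ and $r>1$. So it ends with a challenge, or with a weight $r-1\le-6^{-T}/2\le-\tau$.

Every round thus ends, with weight at most $-\tau$. After $1/\tau$ rounds, \Min{} goes to the target with payoff at most $0$. The capped game has value $0$ if the machine halts, and $1$ otherwise.
\end{proof}

\section{Encoding inductive definitions}\label{sec:encode}

With urgent locations, a player can react to a delay of the opponent without being able to modify it. We use this to build games for a small language of equations between subsets of $[0,1]$, and then show that this language expresses all inductive systems.

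\subsection{Set equations}

Fix an odd base $b\ge5$. An infinite word $u$ over $\{0,\dots,b-1\}$ is an \emph{expansion} of the real $\sum_{n\ge0}u_nb^{-n-1}$. A real with an expansion that avoids both $0$ and $b-1$ has no other expansion.

A \emph{digit graph} is a finite directed graph with edges labelled by digits, in which every vertex has an outgoing edge. For a vertex $p$, let $K_p$ be the compact set of reals having an expansion that labels an infinite path from $p$. For a non-empty set $D$ of digits, the set $C_D$ of reals with an expansion in $D^\omega$ is of this form. Complements, written $W^{\mathsf c}$, are taken in $[0,1]$. For $W,W'\subseteq[0,1]$, let
\begin{align*}
\Ex(W,W')&=\{r\in[0,1]\mid\text{some $t\in[0,1-r]$ satisfies $r+t\in W$ and $t\in W'$}\},\\
\All(W,W')&=\{r\in[0,1]\mid\text{every $t\in[0,1-r]$ satisfies $r+t\in W$ or $t\in W'$}\}.
\end{align*}

\begin{defi}
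A \emph{set system} has finitely many unknowns, ranging over subsets of $[0,1]$, and one equation for each of them. The right-hand sides have the forms
\[
\{0\},\quad K_p^{\mathsf c},\quad W\cup W',\quad W\cap W',\quad 1-W,\quad\Ex(W,W'),\quad\All(W,W'),
\]
where $W,W'$ are unknowns and $p$ is a vertex of a digit graph. A set is \emph{definable} if it is a component of the least solution of a set system.
\end{defi}

By adding unknowns, we may nest these operations and use definable sets as constants.

\begin{prop}\label{prop:game}
From a set system one can compute a two-clock WTG with a location $q_W$ for each unknown $W$, such that for all $r\in[0,1]$:
\begin{enumerate}
\item if $r\in W$ in the least solution, then \Min{} has a strategy of value at most $0$ from $(q_W,(r,0))$;
\item otherwise $\Val(q_W,(r,0))\ge1$.
\end{enumerate}
\end{prop}
\begin{proof}
We give a module for each form of right-hand side. The location associated with an unknown is the first location of the module of its equation.
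\begin{itemize}
\item For $\{0\}$, an urgent location of \Min{} has two transitions to the target. One has guard $x=0$ and weight $0$, and the other has no guard and weight $1$.
\item For $W\cup W'$, an urgent location of \Min{} leads to $q_W$ or $q_{W'}$. For $W\cap W'$, this location belongs to \Max.
\item For $1-W$, we wait until $x=1$ and reset $x$. This stores $1-r$, and we go to $q_W$.
\item For $\Ex(W,W')$, \Min{} chooses a delay $t$ under the guard $x\le1$. In an urgent location, \Max{} then goes to $q_W$ storing $r+t$, or to $q_{W'}$ storing $t$. For $\All(W,W')$, the players are exchanged.
\item For $K_p^{\mathsf c}$, there is a module for every vertex of the digit graph. In an urgent location, \Max{} chooses an edge $p\xrightarrow{d}p'$. In the next location, \Max{} \emph{proposes} a delay $t$ under the guard $y\le1$. In an urgent location, \Min{} then has three options. The first is to go to the target with weight $1$. The second is to accept, storing $t$ and entering the module of $p'$. The third is to challenge, taking the measuring path for $\pm(t-br+d)$. After a challenge, \Max{} makes a new proposal for the same edge and the same $r$.
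\end{itemize}

(2) \Max{} ensures that each module is entered with accumulated weight $0$ and with a register outside the corresponding set. For the set operations, this is possible because the least solution satisfies the equations. If $r\in K_p$, then some edge $p\xrightarrow{d}p'$ has $br-d\in K_{p'}$. \Max{} chooses it and always proposes $br-d$, so that all challenges have weight $0$. The target can only be reached through a transition of weight $1$, and the payoff is $1$ or $+\infty$.

(1) Say that \Min{} \emph{wins} from a configuration if some strategy has value at most $0$ there. It suffices to show that the sets of winning registers are closed under the equations, since they then contain the least solution. This is immediate except for $K_p^{\mathsf c}$.

Let $K_p^0=[0,1]$, and let $K_p^{n+1}$ be the set of $r$ such that $br-d\in K_{p'}^n$ for some edge $p\xrightarrow{d}p'$. These sets are compact, and every point of $K_p^n$ is within $b^{-n}$ of $K_p$. Hence $r\notin K_p$ implies $r\notin K_p^n$ for some $n$. We show by induction on $n$ that \Min{} wins from the module of $p$ when $r\notin K_p^n$. There is nothing to prove for $n=0$.

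Let $r\notin K_p^{n+1}$, and let \Max{} choose $p\xrightarrow{d}p'$. The real $br-d$ is at a distance $\tau>0$ from $K_{p'}^n$. \Min{} accepts any proposal outside $K_{p'}^n$, and then wins by induction. Any other proposal is challenged with the favourable sign, for a weight at most $-\tau$. If $\lceil1/\tau\rceil$ challenges have occurred, \Min{} goes to the target at the next proposal, with payoff at most $0$.
\end{proof}

\subsection{Closed conditions}

The conditions $r\in K_p^{\mathsf c}$ are open. They let \Min{} punish any deviation of \Max{} from a closed set. We also need \Max{} to punish deviations of \Min, although \Max{} cannot be allowed to repeat a test forever. The operation $\All$ achieves this.

Call a non-empty set of digits \emph{admissible} if its elements are even and lie in $[2,b-3]$.

\begin{lem}\label{lem:closed}
If $D$ is admissible, then $C_D$ is definable, by a system computable from $b$ and $D$.
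\end{lem}
\begin{proof}
Let $D'$ be the set of digits outside $D+1$, and let
\[
T_D=\All\big(C_{D'}^{\mathsf c},\ \{0\}\cup C_{\{0,1\}}^{\mathsf c}\big).
\]
This set is definable, and $r\notin T_D$ exactly when $r+t\in C_{D'}$ for some non-zero $t\in C_{\{0,1\}}$.

Let $r\in C_D$ and let $t\in C_{\{0,1\}}$ be non-zero. Adding their expansions digit by digit gives an expansion of $r+t$ with digits in $[2,b-2]$, which is therefore the only one. It has a digit in $D+1$. Hence $C_D\subseteq T_D$.

Conversely, suppose that $r$ has an expansion $u$ with a digit outside $D\cup\{b-1\}$. Let $t\ne0$ have the digit $1$ at all such positions and $0$ elsewhere. The addition has no carry. Each digit of the sum is either in $D\cup\{b-1\}$, and thus even, or of the form $u_n+1$ with $u_n\notin D$. In both cases it lies in $D'$, so $r\notin T_D$. Thus all expansions of elements of $T_D$ have their digits in $D\cup\{b-1\}$.

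The set $\bar D=b-1-D$ is also admissible, and $r\mapsto1-r$ replaces each digit $d$ by $b-1-d$. So $1-T_{\bar D}$ contains $C_D$, and all expansions of its elements have their digits in $D\cup\{0\}$. It follows that $C_D=T_D\cap(1-T_{\bar D})$.
\end{proof}

\subsection{From formulas to set equations}

For $S\subseteq\N$, write $S+1=\{n+1\mid n\in S\}$. An inductive system is \emph{reduced} if it has only set variables and its formulas are built with $\wedge,\vee,\exists,\forall$ from the predicates $P_j$ and the literals $S\subseteq S'$, $S\not\subseteq S'$ and $S'\ne S+1$.

\begin{lem}\label{lem:reduced}
Every inductive system can be effectively turned into a reduced one that defines the same predicates, numbers being represented by singletons.
\end{lem}
\begin{proof}
Equality of sets, being a singleton and membership are first-order definable from inclusion. The relation $S'=S+1$ is equivalent to $\forall S''\,(S''\ne S+1\vee S''=S')$. It gives the successor on numbers, and $0$ is the only number that is not a successor. All these notions and their negations are therefore available. The graphs of addition and multiplication are the least solution of
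\begin{align*}
\mathit{Add}(l,m,n)&\Leftarrow(m=0\wedge n=l)\vee\exists m',n'\,\big(m=m'+1\wedge n=n'+1\wedge\mathit{Add}(l,m',n')\big),\\
\mathit{Mul}(l,m,n)&\Leftarrow(m=0\wedge n=0)\vee\exists m',n'\,\big(m=m'+1\wedge\mathit{Mul}(l,m',n')\wedge\mathit{Add}(n',l,n)\big).
\end{align*}
Their negations are expressed positively, as in $\exists n'\,(\mathit{Add}(l,m,n')\wedge n'\ne n)$. We add these two equations, which depend on no other, unnest the terms of the original formulas, and push negations down to the atoms.
\end{proof}

Fix a reduced system with variables $S_1,\dots,S_k$, where $k\ge1$. An assignment of these variables is a word $\alpha\in\Sigma^\omega$ over $\Sigma=\{0,1\}^k$. Number the letters from $1$ to $m=2^k$, and set
\[
b=2m(m+1)+3,\qquad c_0(a)=2a,\qquad c_1(a)=2ma .
\]
The digits $c_i(a)$ and $c_0(a)+c_1(a')$ are even and lie in $[2,b-3]$, and the latter determines the pair $(a,a')$. Let $\langle\alpha\rangle_i$ be the real with expansion $c_i(\alpha_0)c_i(\alpha_1)\cdots$. The purpose of the two encodings is that the single real $\langle\alpha\rangle_i+\langle\beta\rangle_{1-i}$ displays both $\alpha$ and $\beta$.

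\begin{prop}\label{prop:formula}
One can compute a set system with an unknown $W_{\psi,i}$ for each $i\in\{0,1\}$ and each subformula $\psi$ of the reduced system, with the following property. In the least solutions of the two systems, $\langle\alpha\rangle_i\in W_{\psi,i}$ if and only if $\alpha$ satisfies $\psi$.
\end{prop}
\begin{proof}
We first write equations over $\Sigma^\omega$. For a non-empty $R\subseteq\Sigma^2$, write $\alpha R\beta$ if $(\alpha_n,\beta_n)\in R$ for all $n$. Let $\Diamond_RL$ be the set of $\alpha$ such that some $\beta$ with $\alpha R\beta$ is in $L$, and $\Box_RL$ the set of $\alpha$ such that all of them are. Introduce an unknown $L_\psi\subseteq\Sigma^\omega$ for each subformula. For a literal, it equals the set of its models. Disjunction and conjunction give union and intersection. The remaining equations are
\[
L_{\exists S_j\chi}=\Diamond_{R_j}L_\chi,\qquad L_{\forall S_j\chi}=\Box_{R_j}L_\chi,\qquad L_{P_l(\bar S)}=\Diamond_RL_{\varphi_l}.
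\]
Here $R_j$ relates the letters that agree outside coordinate $j$. The relation $R$ is the function that copies the coordinates of the arguments $\bar S$ to those of the parameters of $P_l$, and sets the other coordinates to $0$.

The sets of models of the subformulas, under the least solution of the inductive system, solve these equations. Conversely, take any solution $(L_\psi)$. Interpret $P_l$ as the set of tuples that belong to $L_{\varphi_l}$ once completed by empty sets. By induction on $\psi$, $L_\psi$ is the set of models of $\psi$ under this interpretation. So the interpretation solves the inductive system and contains its least solution. By positivity, the family considered first is the least solution of the equations.

We now transfer the equations to $[0,1]$. Let $B_i=C_{c_i(\Sigma)}$ be the set of all $\langle\alpha\rangle_i$, and let
\[
D(R,i)=\{c_i(a)+c_{1-i}(a')\mid(a,a')\in R\}.
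\]
By Lemma~\ref{lem:closed}, $B_i$ and $C_{D(R,i)}$ are definable. Their complements are definable directly. Since the additions have no carry and the expansions are unique, for every $\alpha$ we have
\begin{equation}\label{eq:sum}
\{t\in B_{1-i}\mid\langle\alpha\rangle_i+t\in C_{D(R,i)}\}=\{\langle\beta\rangle_{1-i}\mid\alpha R\beta\}.
\end{equation}
We translate $L_\psi=\Diamond_RL_\chi$ and $L_\psi=\Box_RL_\chi$, respectively, into
\[
W_{\psi,i}=\Ex\big(C_{D(R,i)},\,B_{1-i}\cap W_{\chi,1-i}\big),\qquad
W_{\psi,i}=\All\big(C_{D(R,i)}^{\mathsf c},\,B_{1-i}^{\mathsf c}\cup W_{\chi,1-i}\big).
\]
Unions and intersections are kept. The literal $S\subseteq S'$ only restricts the allowed letters, so it becomes $C_D$ for an admissible $D$, and its negation becomes $C_D^{\mathsf c}$. The codes of the models of $S'=S+1$ form a set $K_p$, for a digit graph with two vertices that remember the previous bit of $S$, initially $0$. So $S'\ne S+1$ becomes $K_p^{\mathsf c}$.

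Compute both least solutions by transfinite iteration from the empty sets, treating the definable sets as constants. By \eqref{eq:sum}, the equivalence of $\langle\alpha\rangle_i\in W_{\psi,i}$ and $\alpha\in L_\psi$ is preserved at successor stages. It is also preserved by the unions taken at limit stages. So it holds in the least solutions.
\end{proof}

\section{Main completeness result}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
\emph{Upper bound.} Code reals by their Dedekind cuts, so that their order and arithmetic operations are definable in second-order arithmetic. For any number of clocks, the rules of Lemma~\ref{lem:fix} then form a positive equation, computable from the game, whose least solution is $\Win$. For the existence problem we add $P_0\Leftarrow\Win(s_0,e)$. For the value problem we add $P_0\Leftarrow\forall e'>e\ \Win(s_0,e')$.

\emph{Item (1).} Given an inductive system, apply Lemma~\ref{lem:reduced} and Proposition~\ref{prop:formula}. Add the equations $W'=B_0\cap W_{\varphi_0,0}$ and $W=\Ex(W',W')$. Then $0\in W$ if and only if $W'$ is non-empty, that is, if and only if $P_0$ is true. Start the game of Proposition~\ref{prop:game} in $q_W$ and cap it. If $P_0$ is true, the value is $0$ and some strategy achieves it. Otherwise the value is $1$. To remove urgent locations, add a clock $z$ that every transition resets, and require $z=0$ to leave a formerly urgent location.

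\emph{Item (2).} We modify this three-clock game, without the cap, and use the threshold $b$. In the module for $\{0\}$, the weight $1$ becomes $b+1$. The module for $K_p^{\mathsf c}$ is replaced by the following one. Without waiting, \Max{} goes to the target with weight $0$, or chooses an edge $p\xrightarrow{d}p'$ under the guard $d/b\le x\le(d+1)/b$. Then \Min{} proposes a delay $t\le1$. Without waiting, \Max{} accepts, storing $t$ and entering the module of $p'$, or starts one of two checks.

A check starts from $(x,y,z)=(r+t,t,0)$, resets no clock, and ends in the target. It waits successively until $y=1$, $z=1$, $y=2$, $x=3$ and $y=3$, the clock bound being now $4$. These five delays are $1-t$, $t$, $1-t$, $1-r$ and $r$. The first check has rates $(0,1,0,b,0)$ and a transition of weight $d$. The second has rates $(1,0,0,0,b)$ and a transition of weight $b-1-d$. Their total weights are $b+(t-br+d)$ and $b-(t-br+d)$.

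If $r\notin K_p^n$, \Min{} always proposes $br-d$. The index $n$ decreases at each acceptance, so the play ends, with payoff $0$ or $b$. If $r\in K_p$, \Max{} chooses an edge with $br-d\in K_{p'}$, accepts the exact proposal, and checks any other with the favourable sign. The payoff then exceeds $b$. The rest of the proof of Proposition~\ref{prop:game} is unchanged, so \Min{} can guarantee $b$ if and only if $P_0$ is true. All weights are non-negative, and no non-zero weight lies on a cycle. Finally, multiplying the guard constants, the clock bound, the transition weights and the threshold by $b$ rescales time and makes all constants integers.
\end{proof}

\begin{cor}
For each of the following properties, some two-clock WTG with urgent locations has it.
\begin{enumerate}
\item Its value function is not Borel. In particular, it is not the limit of value iteration.
\item Its value is $0$, but every Borel strategy of \Min{} has value at least $1$.
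\item Provably in ZFC, its value is $0$ if every set of integers is constructible, and $1$ otherwise.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $\psi$ express that $S_1$ codes a well-order of $\N$, a property that is not Borel. By Propositions~\ref{prop:game} and~\ref{prop:formula}, its set of models is the preimage of $\{r\mid\Val(q_{W_{\psi,0}},(r,0))\le0\}$ under the continuous map $\alpha\mapsto\langle\alpha\rangle_0$. So $\Val$ is not Borel, whereas a limit of piecewise affine maps is.

(2) Borel strategies and plays are coded by sets of integers. The set of games in which \Min{} has a Borel strategy of value less than $1$ is therefore definable in second-order arithmetic. If no game had property (2), the reduction of Theorem~\ref{thm:ind}(1) would reduce \IND{} to this set, and \IND{} would be analytical.

(3) The constructible sets of integers form a $\Sigma^1_2$ class~\cite[Chapter~25]{Jech}. So the statement that all sets of integers are constructible is a sentence of second-order arithmetic. We apply the reduction to it, and note that all our arguments take place in ZFC.
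\end{proof}

\section{Conclusion}

For two-clock WTGs, approximability depends on the signs of the weights. With non-negative weights, the value is the common limit of value iteration from above and of piecewise affine certificates from below, and it is a computable real. With arbitrary weights it cannot be approximated, and with urgent locations two clocks already have the full degree of unsolvability of the model.

Two questions remain. First, our algorithm comes with no complexity bound, because the proof of Proposition~\ref{prop:cert} does not control the size of the certificate. A quantitative form of Lemma~\ref{lem:level} would be needed to obtain one. Second, Theorem~\ref{thm:ind} does not cover two-clock games without urgent locations. They are inapproximable by Theorem~\ref{thm:inapprox}, but we have not determined their exact degree.

\end{document}
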